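\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assump}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbf{E}}
\newcommand{\prob}{\mathbf{P}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\cov}{\mathrm{Cov}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\ind}{\bm{1}}
\newcommand{\abs}[1]{\lvert#1\rvert}

\title{Causal Inference Under Strong Social Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies randomized experiments on networks when peer effects may be strong enough to produce multiple equilibria and tipping. Units play a binary coordination game with arbitrary fixed heterogeneity. We assume that the equilibrium maximizes the game's potential and that payoffs contain a common shock with a bounded density. We show that approximate neighborhood interference then holds on average, with a bound that involves neither the network nor the strength of interactions. Inverse-probability weighting estimators of exposure effects converge at rate $n^{-1/3}$, and no estimator is uniformly faster. Our main result concerns the effect of treating everyone rather than no one. On every network, its minimax risk over all designs and estimators equals, up to a logarithmic factor, the value of a graph partitioning problem, and cluster randomization attains this value. We also give conditions for the validity of clustered standard errors and show that neither of our two assumptions can be dropped.
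\end{abstract}

\newpage

%----------------------------------------------------------------------
\section{Introduction}\label{sintro}
%----------------------------------------------------------------------

Interventions are often tested on networks because the behavior they target is contagious. When this force is strong, a population can have several equilibria, and a modest intervention can move many units from one to another. Such cases are of great interest for policy, but the theory of network experiments has little to say about them.

Consider $n$ units linked by a network $\bm{A}$, and let $Y_i(\bm{d})$ be the outcome of unit $i$ under assignment $\bm{d}\in\{0,1\}^n$. A single experiment reveals outcomes under one assignment, so some restriction on interference is needed. A common one is that $Y_i(\bm{d})$ depends only on treatments near $i$ (Aronow and Samii, 2017), which generally excludes endogenous peer effects. Leung (2022a) introduced {\em approximate neighborhood interference} (ANI), which asks only that distant treatments matter little. He verified it for the threshold model
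\begin{equation}
  Y_i=\ind\left\{\beta\,\frac{\sum_j A_{ij}Y_j}{\sum_j A_{ij}}\geq \phi(D_i,\varepsilon_i)\right\}\label{threshold}
\end{equation}
under a spectral condition that limits how many units can be swayed by their neighbors. The condition makes cascades subcritical. Research on the {\em global effect}, which compares treating everyone with treating no one, likewise starts from a bound on the range of spillovers or on their rate of decay (Ugander et al., 2013; Leung, 2022b; Faridani and Niehaus, 2022).

This leaves open whether an experiment is informative when interactions are strong. There is a clear reason for doubt. At a tipping point, the treatment of one unit can determine every outcome, and the whole experiment reduces to a coin flip.

\paragraph{Our Contribution.} We study a class of coordination games containing \eqref{threshold} for every $\beta\geq0$. In place of a bound on the strength of interactions, we make two assumptions. The equilibrium is the one that maximizes the potential, which is the standard refinement for these games. Also, payoffs contain a common shock with a bounded density, supplied either by nature or by the experimenter. Estimands are defined at the realized shock.

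The analysis rests on an identity. Integrated over the shock, the total response to a change in incentives is the same as if units did not interact. Strong interactions can produce a large cascade, but only on a proportionally small set of shocks. We obtain three sets of results.

First, ANI holds on every network and at every strength, on average over units and the shock. Treatments beyond distance $s$ matter at most of order $s^{-1/2}$ (Theorem \ref{tani}).

Second, inverse-probability weighting (IPW) estimators are consistent for the exposure effects of Leung (2022a), with error of order $n^{-1/3}$. This exponent is optimal over all estimators, even when degrees and interaction strengths are bounded (Theorem \ref{texposure}).

Third, we determine how well the global effect can be learned on any given network. If each link has strength at most $J$, the minimax risk over all designs and estimators is, up to a logarithmic factor,
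\begin{equation*}
  \min_{\text{partitions}}\left\{J\cdot\frac{\text{number of links between clusters}}{n}+\bigg(\sum_{\text{clusters }C}\frac{\abs{C}^2}{n^2}\bigg)^{1/2}\right\},
\end{equation*}
and randomizing over the minimizing clusters attains this value (Theorem \ref{tglobal}). Thus the bias of a cluster design is governed by the links it cuts, as if spillovers traveled only one step, although cascades may cross the entire network. When few enough links are cut, clustered standard errors yield valid inference without knowledge of $J$ (Theorem \ref{tinference}).

The upper bounds extend to logit play. Consistency of cluster designs also extends to strategic substitutes and to equilibria that are only locally stable. On the other hand, the global effect cannot be learned on any connected network if the shock is removed, or if the equilibrium is selected by best responses starting from zero adoption.

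Viviano et al.\ (2023) derive a similar partitioning objective from the worst-case bias and variance of cluster designs under local spillovers. We show that it also governs equilibrium spillovers of unlimited range, and that no other design or estimator does much better. Eckles et al.\ (2017) study cluster designs under endogenous peer effects and give conditions under which they reduce bias. Kandiros et al.\ (2026) develop a minimax theory for a given network when interference is confined to neighbors.

S\"{a}vje et al.\ (2021) and S\"{a}vje (2024) prove consistency under high-level limits on dependence, and Gao and Ding (2023) study regression-based inference under ANI. Li and Wager (2022) and Park and Wager (2026) allow dense interference by imposing structure on the graph and on how outcomes depend on neighbors' treatments. Choi (2017) derives one-sided bounds from monotonicity. Tchetgen Tchetgen et al.\ (2021) and Bhattacharya and Sen (2024) fit Markov random field models of outcomes. Our estimators fit no model, and every unit and link has its own unknown parameters.

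The identity we use is not new as mathematics. Averaging over a uniform field to compare boundary and bulk effects is central to the theory of the random-field Ising model (Aizenman and Wehr, 1990; Aizenman and Peled, 2019). Crandall and Tartar (1980) show in general that monotonicity and conservation imply $L^1$ contraction. In economics, Leister et al.\ (2022) show that a network global game splits into groups with common adoption cutoffs and that small shocks stay within a group. To our knowledge, the consequences for experiments and the lower bounds derived here are new.

Section \ref{ssetup} describes the model. Section \ref{sani} treats ANI and exposure effects, and Section \ref{sglobal} treats global effects. Section \ref{sext} gives examples and extensions, and Section \ref{sconclude} concludes. Proofs are in the appendix.

%----------------------------------------------------------------------
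\section{Setup}\label{ssetup}
%----------------------------------------------------------------------

The units are $\N_n=\{1,\dots,n\}$, and $\bm{A}$ is the adjacency matrix of an undirected network without self-links. We write $\ell(i,j)$ for path distance and $\N(i,s)=\{j\colon \ell(i,j)\leq s\}$. The realized assignment is $\bm{D}$.

Each unit chooses $y_i\in\{0,1\}$, and we call $y_i=1$ adoption. Not adopting pays zero. Adopting pays
\begin{equation}
  \lambda_i\eta+h_i(d_i)+\sum_{j}J_{ij}y_j,\label{payoff}
\end{equation}
where $\eta$ is a common shock. The numbers $\lambda_i$, $h_i(0)$, $h_i(1)$, and $J_{ij}$ are nonrandom and unknown. They may be related to the network in any way, and the treatment may encourage some units and discourage others.

\begin{assump}[Payoffs]\label{apay}
  $\lambda_i\geq1$, $J_{ij}=J_{ji}\geq0$, and $J_{ij}=0$ unless $A_{ij}=1$.
\end{assump}

\noindent To obtain \eqref{threshold} with thresholds $\phi(d_i,\varepsilon_i)-\eta$, let $\lambda_i$ be the degree of $i$, $h_i(d_i)=-\lambda_i\phi(d_i,\varepsilon_i)$, and $J_{ij}=\beta A_{ij}$.

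The game has the potential (Monderer and Shapley, 1996)
\begin{equation*}
  V(\bm{y};\bm{h},\eta)=\sum_i(\lambda_i\eta+h_i)y_i+\sum_{i<j}J_{ij}y_iy_j,
\end{equation*}
evaluated at $\bm{h}=\bm{h}(\bm{d})=(h_i(d_i))_{i=1}^n$. Every maximizer of $V$ is a Nash equilibrium. Among the maximizers there is a coordinatewise largest one, which we denote by $\bm{y}(\bm{h},\eta)$.

\begin{assump}[Selection]\label{asel}
  Potential outcomes are $\bm{Y}(\bm{d},\eta)=\bm{y}(\bm{h}(\bm{d}),\eta)$.
\end{assump}

\noindent Potential maximizers are the long-run outcomes of best-response dynamics with vanishing logit noise (Blume, 1993), and they are selected by global games (Frankel et al., 2003). Leung (2022a) instead runs noiseless best responses from a given starting point. Section \ref{snec} shows that the difference matters when interactions are strong.

\begin{assump}[Common Shock]\label{ashock}
  $\eta$ is independent of $\bm{D}$ and has a density bounded by one.
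\end{assump}

\noindent The bound of one fixes the units of payoffs. If the density is bounded by $\kappa$, multiply $\eta$, $h_i$, and $J_{ij}$ by $\kappa$. The shock may be an unobserved aggregate condition. It may also be a subsidy that the experimenter draws once and offers to all units, in which case all randomness comes from the design. Expectations are over both $\bm{D}$ and $\eta$ unless we condition explicitly.

We measure the size of the treatment by
\begin{equation*}
  \delta_j=\abs{h_j(1)-h_j(0)}\quad\text{and}\quad \delta^2=\frac1n\sum_{j=1}^n\delta_j^2.
\end{equation*}

%----------------------------------------------------------------------
\section{Approximate Neighborhood Interference}\label{sani}
%----------------------------------------------------------------------

\subsection{The Average Social Multiplier}

The following identity underlies our upper bounds. The monotonicity statement is due to Topkis (1978).

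\begin{proposition}\label{pmult}
  Under Assumption \ref{apay}, $\bm{y}(\bm{h},\eta)$ is nondecreasing in $(\bm{h},\eta)$. If $\bm{h}\leq\bm{h}'$, then
  \begin{equation}
    \int_{\R}\sum_i\lambda_i\big(y_i(\bm{h}',\eta)-y_i(\bm{h},\eta)\big)\,d\eta=\sum_i(h_i'-h_i).\label{mult}
  \end{equation}
\end{proposition}

\noindent The right-hand side is free of the $J_{ij}$. In this sense the social multiplier is one on average, however large it is at particular shocks.

For the rest of this section, treatments are independent across units. Let $\bm{D}^{(i,s)}$ agree with $\bm{D}$ on $\N(i,s)$ and be redrawn independently elsewhere.

\begin{theorem}[ANI]\label{tani}
  Under Assumptions \ref{apay}--\ref{ashock}, for every integer $s\geq0$,
  \begin{equation*}
    \frac1n\sum_{i=1}^n\E\big[\abs{Y_i(\bm{D},\eta)-Y_i(\bm{D}^{(i,s)},\eta)}\big]\leq\frac{\delta}{\sqrt{2(s+2)}}.
  \end{equation*}
\end{theorem}

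\noindent The intuition is that a cascade reaching distance $s$ involves more than $s$ units, so by \eqref{mult} it is rare. The coefficient in Leung (2022a) is a maximum over units in a fixed population, while ours averages over units and the shock. We use an average because some group may be near its own tipping point at every $\eta$, as happens in the proof of Theorem \ref{texposure}(b).

\begin{remark}
  The exponent is sharp. Take a path with $4s+2$ units, fair coin assignment, $\lambda_i=1$, $h_i(d_i)=d_i-\frac12\sum_jJ_{ij}$, and very strong links. By Lemma \ref{lrigid} in the appendix, all units adopt if $\eta\geq-n^{-1}\sum_jD_j$, and none do otherwise. Every $s$-neighborhood omits at least half the units. For $\eta$ uniform on $[-1,0]$, the left-hand side is therefore of order $s^{-1/2}$.
\end{remark}

\subsection{Exposure Effects}

Let $T_i$ be an exposure that is a function of the treatments in $\N(i,K)$. It serves only to define the estimand. Fix two values $t\neq t'$, and suppose that $\pi_i(t)=\prob(T_i=t)$ and $\pi_i(t')$ are at least $\underline{\pi}>0$ for all $i$. With $Y_i=Y_i(\bm{D},\eta)$, the exposure effect and its IPW estimator are
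\begin{align*}
  \tau(t,t')&=\frac1n\sum_{i=1}^n\big(\E[Y_i\mid T_i=t,\eta]-\E[Y_i\mid T_i=t',\eta]\big),\\
  \hat\tau(t,t')&=\frac1n\sum_{i=1}^n\omega_iY_i,\qquad \omega_i=\frac{\ind\{T_i=t\}}{\pi_i(t)}-\frac{\ind\{T_i=t'\}}{\pi_i(t')}.
\end{align*}
Let $M_K=n^{-1}\sum_i\abs{\N(i,K)}^2$.

\begin{theorem}[Exposure Effects]\label{texposure}
  (a) Under Assumptions \ref{apay}--\ref{ashock},
  \begin{equation*}
    \E\big[\abs{\hat\tau(t,t')-\tau(t,t')}\big]\leq2\left(\frac{\delta}{\underline{\pi}}\right)^{2/3}n^{-1/3}+\frac{\sqrt{2M_K}}{\underline{\pi}}\,n^{-1/2}.
  \end{equation*}

  \noindent (b) Let $T_i=D_i$, with treatments assigned by fair coins. There are universal constants $c,\bar J>0$ with the following property. For all large $n$, there are a network with maximum degree four and two games on it satisfying Assumptions \ref{apay} and \ref{asel}, with $\delta\leq3$ and $J_{ij}\leq\bar J$, such that for every estimator $\check\tau$ and every $\eta\in[0,1]$,
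  \begin{equation*}
    \E\big[\abs{\check\tau-\tau(1,0)}\mid\eta\big]\geq c\,n^{-1/3}
  \end{equation*}
  in at least one of the games.
\end{theorem}

\noindent The bound in (a) does not involve the strength of interactions or the growth of neighborhoods beyond radius $K$. For the direct effect ($K=0$), it does not involve the network at all. Given a bound on $\delta$, Markov's inequality turns it into a finite-sample confidence interval. Part (b) shows that the root-$n$ theory available under weak interactions cannot extend to this class. The obstacle is a population of about $n^{1/3}$ cohesive groups whose tipping points are spread out, so that a few are always undecided.

%----------------------------------------------------------------------
\section{Global Effects}\label{sglobal}
%----------------------------------------------------------------------

We now turn to
\begin{equation*}
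  \tau_G=\frac1n\sum_{i=1}^n\big(Y_i(\ind,\eta)-Y_i(\bm{0},\eta)\big).
\end{equation*}
Fix any $J>0$. Let $\mathcal{G}(\bm{A},J)$ be the set of games satisfying Assumptions \ref{apay} and \ref{asel} with $J_{ij}\leq J$. The $h_i$ are unrestricted. For $\eta$ uniform on $[0,1]$, define the minimax risk
\begin{equation*}
  \mathcal{R}(\bm{A},J)=\inf_{\text{design},\,\check\tau}\ \sup_{\mathcal{G}(\bm{A},J)}\E\big[\abs{\check\tau-\tau_G}\big].
\end{equation*}
A design is any distribution of $\bm{D}$, and $\check\tau$ is any function of the data. In the infimum we allow both to depend on $\bm{A}$, $J$, and even $\eta$.

For a partition $\C$ of $\N_n$ into clusters, let $w_C=\abs{C}/n$ and
\begin{equation*}
  b(\C)=\frac{\#\{\text{links between different clusters}\}}{n},\qquad S(\C)=\sum_{C\in\C}w_C^2.
\end{equation*}
Define
\begin{equation}
  \Psi(\bm{A},J)=\min_{\C}\Big\{J\,b(\C)+\sqrt{S(\C)}\Big\}\in[n^{-1/2},1].\label{psi}
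\end{equation}

The {\em cluster design} draws independent fair signs $x_C\in\{-1,1\}$ and treats all units in $C$ if $x_C=1$ and none otherwise. With $\bar Y_C$ the mean outcome in $C$, we use the IPW estimator for centered outcomes,
\begin{equation*}
  \hat\tau_G=\sum_{C\in\C}W_C,\qquad W_C=2w_Cx_C\big(\bar Y_C-\tfrac12\big).
\end{equation*}

\begin{theorem}[Minimax Risk]\label{tglobal}
  (a) Under Assumption \ref{ashock}, for every game in $\mathcal{G}(\bm{A},J)$ and every partition, the cluster design satisfies
  \begin{equation*}
    \E\big[\abs{\hat\tau_G-\tau_G}\big]\leq4J\,b(\C)+\sqrt{S(\C)}.
  \end{equation*}

  \noindent (b) For every network $\bm{A}$ and every $J>0$, writing $\Psi=\Psi(\bm{A},J)$,
  \begin{equation*}
    \frac{\Psi}{720\log(e/\Psi)}\leq\mathcal{R}(\bm{A},J)\leq4\Psi.
  \end{equation*}
\end{theorem}

\noindent For fixed $J$, the global effect can therefore be estimated consistently along a sequence of networks if and only if deleting $o(n)$ links leaves only components of size $o(n)$. Saturation designs, buffer zones, and structural estimators can improve the worst-case risk by at most a logarithmic factor. We do not know whether this factor can be removed in general.

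The upper bound holds because the outside world acts on a cluster only through the links that are cut. By \eqref{mult}, this pressure is not amplified on average. The lower bound uses the partition that minimizes $Jb+\gamma S$ for a penalty $\gamma$. Its clusters have no cheap internal cuts, so there are games in which each cluster acts as a single player. The experiment then yields one binary observation per cluster, whatever the design.

\begin{remark}
  Minimizing $Jb+\gamma S$ is the constant Potts model of community detection (Traag et al., 2011). It is a weighted correlation clustering problem and can be approximated within a factor $O(\log n)$ in polynomial time (Charikar et al., 2005). At $\gamma=1/\Psi$ its value is at most $2\Psi$. Searching over dyadic $\gamma$ thus gives a partition within a factor $O(\log n)$ of \eqref{psi}.
\end{remark}

\paragraph{Variance Estimation.} Consider the usual clustered variance estimator
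\begin{equation*}
  \hat\sigma^2=\sum_{C\in\C}(W_C-w_C\hat\tau_G)^2,
\end{equation*}
and let $z$ be the $1-\alpha/2$ quantile of the standard normal distribution.

\begin{theorem}[Inference]\label{tinference}
  Take any sequence of networks, games in $\mathcal{G}(\bm{A},J)$, and cluster designs satisfying Assumption \ref{ashock}. Suppose that $Jb=o(\sqrt S)$ and $\max_Cw_C=o(\sqrt S)$. Then for every fixed $\epsilon>0$,
  \begin{equation*}
    \liminf_{n\to\infty}\prob\Big(\abs{\hat\tau_G-\tau_G}\leq z\hat\sigma+\epsilon\sqrt S\Big)\geq1-\alpha.
  \end{equation*}
\end{theorem}

\noindent With fixed $J$ and $k\to\infty$ clusters of comparable size, the requirement is that $o(n/\sqrt k)$ links be cut. This is a condition on the network and the design alone. The arbitrarily small term $\epsilon\sqrt S$ replaces the usual assumption of a nondegenerate variance.

%----------------------------------------------------------------------
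\section{Illustrations and Extensions}\label{sext}
%----------------------------------------------------------------------

\subsection{Three Classes of Networks}

An {\em $h_0$-expander} is a network in which every set $U$ containing at most half the units has at least $h_0\abs{U}$ links to its complement.

\begin{proposition}\label{pexamples}
  Fix $J>0$.
  (a) If $\bm{A}$ is a $q$-dimensional grid with $n=L^q$ units, then $\mathcal{R}(\bm{A},J)$ is of exact order $n^{-1/(q+2)}$.
  (b) If $\bm{A}$ is planar with bounded degrees, then $\mathcal{R}(\bm{A},J)=O(n^{-1/4})$.
  (c) If $\bm{A}$ contains an $h_0$-expander on at least $an$ units, then $\mathcal{R}(\bm{A},J)\geq\min\{a,Jh_0a^2/2\}/48$.
\end{proposition}

\noindent On spatial networks, the global effect can thus be learned at a polynomial rate at any strength of interactions. On a random regular network of degree at least three, it cannot be learned uniformly by any experiment, although exposure effects can.

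\subsection{Other Models of Play}

Assumption \ref{asel} can be relaxed in two directions. Under {\em logit play} with noise $\varsigma>0$, the vector $\bm{Y}$ is drawn with probability proportional to $\exp(V(\bm{y};\bm{h}(\bm{d}),\eta)/\varsigma)$, and estimands are defined using mean outcomes given $(\bm{d},\eta)$. Next, call a measurable selection $\bm{Y}(\bm{d},\eta)$ {\em $\epsilon$-stable for $\C$} if no cluster $C$ can ever raise the potential by more than $\epsilon\abs{C}$ by changing only its own actions.

\begin{proposition}\label{pext}
  (a) Under Assumptions \ref{apay} and \ref{ashock} and logit play, the bounds in Theorems \ref{texposure}(a) and \ref{tglobal}(a) hold after adding $\underline{\pi}^{-1}\sqrt{\varsigma/n}$ and $2\sqrt{\varsigma/n}$, respectively.

  \noindent (b) Let $\lambda_i=1$ and $J_{ij}=J_{ji}$ with $\abs{J_{ij}}\leq JA_{ij}$, so that interactions may have either sign. Under Assumption \ref{ashock} and any selection that is $\epsilon$-stable for $\C$, the cluster design satisfies
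  \begin{equation*}
    \E\big[\abs{\hat\tau_G-\tau_G}\big]\leq4\sqrt{4J\,b(\C)+2\epsilon}+\sqrt{S(\C)}.
  \end{equation*}
\end{proposition}

\noindent Part (a) covers Ising outcome models at all temperatures. Part (b) covers competition and free riding. It requires coordination only within clusters, and it allows the choice among stable outcomes to depend on the entire assignment vector.

\subsection{Role of the Assumptions}\label{snec}

\begin{proposition}\label{pnec}
  Let $\bm{A}$ be connected and $J\geq2$. The minimax risk for $\tau_G$ is at least $1/3$ after any one of the following changes to the model:
  (a) $\eta$ is a constant;
  (b) the least equilibrium, which best responses reach from zero adoption, is selected;
  (c) $J_{ij}$ need not be symmetric, even if only games with a unique equilibrium are allowed.
\end{proposition}

\noindent Part (b) shows that, under the dynamic selection of Leung (2022a), some further restriction is unavoidable. Strong interactions by themselves do not defeat an experiment, but strong interactions combined with history dependence or one-way influence can.

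%----------------------------------------------------------------------
\section{Conclusion}\label{sconclude}
%----------------------------------------------------------------------

Decay of interference is usually assumed or derived from weak interactions. In coordination games with potential-maximizing play and a common shock, it follows from the equilibrium structure at any strength. Exposure effects can then be estimated at the optimal rate $n^{-1/3}$. The difficulty of estimating the global effect is determined by a partitioning problem on the network, and cluster randomization is optimal up to a logarithmic factor. Our guarantees hold on average over the shock. Proposition \ref{pnec} shows that, for the global effect, no guarantee can hold at each value of it.

\appendix
%----------------------------------------------------------------------
\section{Proofs}\label{sproofs}
%----------------------------------------------------------------------

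For a function $f$ on $\{0,1\}^n$, let $\Delta_jf(\bm{d})$ be its value with $d_j$ set to one minus its value with $d_j$ set to zero. For independent treatments, the Efron and Stein (1981) inequality gives
\begin{equation}
  \var(f(\bm{D}))\leq\frac14\sum_j\E\big[(\Delta_jf(\bm{D}))^2\big].\label{es}
\end{equation}
By Assumption \ref{ashock}, $\E[g(\eta)]\leq\int_\R g$ for every $g\geq0$. We use this without further mention.

\begin{proof}[Proof of Proposition \ref{pmult}]
  Let $V$ and $V'$ be the potentials at $(\bm{h},\eta)\leq(\bm{h}',\eta')$. Since $J_{ij}\geq0$, for all $\bm{y},\bm{y}'$,
  \begin{equation*}
    V'(\bm{y}\vee\bm{y}')-V'(\bm{y}')\geq V'(\bm{y})-V'(\bm{y}\wedge\bm{y}')\geq V(\bm{y})-V(\bm{y}\wedge\bm{y}').
  \end{equation*}
  If $\bm{y}$ maximizes $V$ and $\bm{y}'$ maximizes $V'$, then $\bm{y}\vee\bm{y}'$ therefore maximizes $V'$. The case $V=V'$ shows that a largest maximizer exists, and the general case shows that it is monotone.

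  The function $F(\bm{h},\eta)=\max_{\bm{y}}V(\bm{y};\bm{h},\eta)$ is continuous and piecewise linear in $\eta$, with derivative $\sum_i\lambda_iy_i(\bm{h},\eta)$ almost everywhere. The maximizer is $\bm{0}$ for very negative $\eta$ and $\ind$ for very positive $\eta$. Hence $F(\bm{h}',\eta)-F(\bm{h},\eta)$ goes from $0$ to $\sum_i(h_i'-h_i)$. Integrating its derivative gives \eqref{mult}.
\end{proof}

Changing $d_j$ changes only one coordinate of $\bm{h}$, and $\lambda_i\geq1$. So for every $\bm{d}$ and $j$,
\begin{equation}
  \int_\R\sum_i\abs{\Delta_jY_i(\bm{d},\eta)}\,d\eta\leq\delta_j.\label{key}
\end{equation}

\begin{proof}[Proof of Theorem \ref{tani}]
  By monotonicity, $Y_i(\bm{d},\cdot)$ jumps from zero to one at a finite point $u_i(\bm{d})$. Thus
  \begin{equation}
    \int_\R\abs{Y_i(\bm{d},\eta)-Y_i(\bm{d}',\eta)}\,d\eta=\abs{u_i(\bm{d})-u_i(\bm{d}')},\label{cutoff}
  \end{equation}
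  and \eqref{key} reads $\sum_i\abs{\Delta_ju_i}\leq\delta_j$.

  Fix $\eta$ and $\bm{h}\leq\bm{h}'$ that differ only in coordinate $j$. Let $\bm{y}\leq\bm{y}'$ be the corresponding largest maximizers and $U=\{i\colon y_i<y_i'\}$. We claim that every connected component $U_0$ of the subnetwork on $U$ contains $j$. Suppose $j\notin U_0$. There are no links between $U_0$ and $U\setminus U_0$, and $\bm{h}=\bm{h}'$ on $U_0$. So the gain in potential from adding $U_0$ to $\bm{y}$ under $\bm{h}$ equals the loss from removing $U_0$ from $\bm{y}'$ under $\bm{h}'$. The gain is negative because $\bm{y}$ is the largest maximizer. The loss is nonnegative because $\bm{y}'$ is a maximizer. This contradiction proves the claim.

  Now let $\ell(i,j)>s$. Whenever $i\in U$, the set $U$ contains a path from $j$ to $i$, so $\abs{U}\geq s+2$. Integrating over $\eta$ and using \eqref{key} and \eqref{cutoff} gives $(s+2)\abs{\Delta_ju_i}\leq\delta_j$. Apply \eqref{es} conditionally on the treatments in $\N(i,s)$, noting that the mean squared difference of two independent copies is twice the variance:
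  \begin{align*}
    \sum_i\E\big[(u_i(\bm{D})-u_i(\bm{D}^{(i,s)}))^2\big]&\leq\frac12\sum_j\sum_{i\colon\ell(i,j)>s}\E\big[(\Delta_ju_i)^2\big]\\
    &\leq\frac12\sum_j\frac{\delta_j}{s+2}\,\E\Big[\sum_i\abs{\Delta_ju_i}\Big]\leq\frac{n\delta^2}{2(s+2)}.
  \end{align*}
  The result follows from \eqref{cutoff} and the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{texposure}(a)]
  Write $\hat\tau$ and $\tau=\E[\hat\tau\mid\eta]$ without arguments. For $\epsilon>0$, define
  \begin{equation*}
    Y_i^\epsilon(\bm{d},\eta)=\frac1\epsilon\int_0^\epsilon Y_i(\bm{d},\eta+v)\,dv,\qquad\hat\tau^\epsilon=\frac1n\sum_i\omega_iY_i^\epsilon(\bm{D},\eta).
  \end{equation*}
  Since $Y_i(\bm{d},\cdot)$ increases from zero to one, $Y_i^\epsilon\geq Y_i$ and $\int_\R(Y_i^\epsilon-Y_i)\,d\eta=\epsilon/2$. Also $\E[\abs{\omega_i}]=2$. Hence $\E[\abs{\hat\tau-\hat\tau^\epsilon}]\leq\epsilon$, and
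  \begin{equation*}
    \E[\abs{\hat\tau-\tau}]\leq2\epsilon+\E[\var(\hat\tau^\epsilon\mid\eta)]^{1/2}.
  \end{equation*}

  Let $G_j=\sum_i\abs{\Delta_jY_i^\epsilon}$. By \eqref{key}, $G_j\leq\delta_j/\epsilon$ at every $\eta$ and $\int_\R G_j\,d\eta\leq\delta_j$. Therefore $\E[G_j^2]\leq\delta_j^2/\epsilon$. We have $\abs{\omega_i}\leq1/\underline{\pi}$, and $\Delta_j\omega_i=0$ unless $i\in\N(j,K)$. It follows that
  \begin{equation*}
    \abs{\Delta_j\hat\tau^\epsilon}\leq\frac{G_j+2\abs{\N(j,K)}}{n\underline{\pi}},
  \end{equation*}
  and \eqref{es} gives
  \begin{equation*}
    \E[\var(\hat\tau^\epsilon\mid\eta)]\leq\frac1{n\underline{\pi}^2}\left(\frac{\delta^2}{2\epsilon}+2M_K\right).
  \end{equation*}
  Take $2\epsilon=(\delta/\underline{\pi})^{2/3}n^{-1/3}$, or let $\epsilon\to0$ if $\delta=0$.
\end{proof}

The lower bounds use groups that act in unison. Since $2y_iy_j=y_i+y_j-\ind\{y_i\neq y_j\}$, subtracting $\frac12\sum_{j\in C}J_{ij}$ from each $h_i$ puts the potential of an isolated group $C$ in the form below.

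\begin{lemma}\label{lrigid}
  Consider maximizing
  \begin{equation*}
    \sum_{i\in C}g_iy_i-\frac12\sum_{i,j\in C,\ i<j}J_{ij}\ind\{y_i\neq y_j\},
  \end{equation*}
  where $\max_ig_i-\min_ig_i\leq r$. Suppose that for every nonempty $U\subsetneq C$,
  \begin{equation*}
    \sum_{i\in U,\ j\in C\setminus U}J_{ij}>2r\,\frac{\abs{U}\abs{C\setminus U}}{\abs{C}}.
  \end{equation*}
  Then the largest maximizer is $\ind$ if $\sum_ig_i\geq0$ and $\bm{0}$ otherwise.
\end{lemma}

\begin{proof}
  Let $\bar g$ be the mean of the $g_i$. Then
  \begin{equation*}
    \sum_{i\in U}(g_i-\bar g)=\frac1{\abs{C}}\sum_{i\in U,\ j\in C\setminus U}(g_i-g_j)\leq r\,\frac{\abs{U}\abs{C\setminus U}}{\abs{C}}.
  \end{equation*}
  So the objective at the indicator of $U$ is strictly less than $\abs{U}\bar g\leq\max\{0,\abs{C}\bar g\}$. The last expression is the better of the values at $\bm{0}$ and $\ind$.
\end{proof}

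\begin{proof}[Proof of Theorem \ref{texposure}(b)]
  There is a universal $h_0>0$ such that 3-regular $h_0$-expanders exist for all large even sizes (Bollob\'{a}s, 1988). Let $m$ be the largest even integer with $2km\leq n$, where $k=\lceil16\sqrt m\,\rceil$. Then $m$ is of order $n^{2/3}$, and we may assume $m\geq16$.

  {\em The games.} Form $k$ disconnected groups, indexed by $l=0,\dots,k-1$. Each has a core of $m$ units forming such an expander, with link strength $J_0=5/h_0$. Each core unit $i$ also has a link of strength $3$ to its own follower $i'$. Set all $\lambda_i=1$. Followers have $h_{i'}(0)=-5$ and $h_{i'}(1)=-2$. Core units in group $l$ have $h_i(0)=h_i(1)=-v_l-3J_0/2$. The remaining units are isolated and have $h_i(0)=h_i(1)=-2$. The first game has $v_l=4l/k$, and the second has $v_l=4(l+1)/k$.

  For $\eta\in[0,1]$, the optimal action of a follower is $y_{i'}=d_{i'}y_i$, which contributes $(1+\eta)d_{i'}y_i$ to the potential. The core thus solves the problem in Lemma \ref{lrigid} with $g_i=\eta-v_l+(1+\eta)d_{i'}$ and $r=2$. The lemma applies because $J_0h_0>4$. Let $\bar D_l$ be the treated share of the followers in group $l$. The core adopts if and only if $\xi_l\equiv\eta+(1+\eta)\bar D_l\geq v_l$.

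  {\em The data.} Fix $\eta\in[0,1]$. Group $l$ behaves differently in the two games exactly when $\xi_l\in I_l=[4l/k,4(l+1)/k)$. Call this probability $p_l$. The $\xi_l$ are i.i.d.\ with values in $[0,3]$, and the $I_l$ partition $[0,4)$, so $\sum_lp_l=1$. Each $I_l$ contains at most $4m/k+1$ possible values of $\xi_l$, each with probability at most $m^{-1/2}$. Hence $p_l\leq1/2$. The two games give identical data with probability $\prod_l(1-p_l)\geq\prod_l4^{-p_l}=1/4$.

  {\em The estimands.} Only followers have nonzero direct effects, so
  \begin{equation*}
    \tau(1,0)=\frac{2m}{n}\sum_l\E\big[\bar D_l\ind\{\xi_l\geq v_l\}\mid\eta\big].
  \end{equation*}
  Because the $I_l$ form a partition, the two estimands differ by $(2m/n)\E[\bar D_0]=m/n$. The two conditional risks of any estimator therefore sum to at least $m/(4n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tglobal}(a)]
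  Fix a cluster $C$, a value $a\in\{0,1\}$, and any $\bm{d}$ equal to $a$ on $C$. The restriction of $\bm{Y}(\bm{d},\eta)$ to $C$ is the largest maximizer in the game on $C$ alone with intercepts
  \begin{equation*}
    h_i(a)+\sum_{j\notin C}J_{ij}Y_j(\bm{d},\eta),\qquad i\in C.
  \end{equation*}
  Otherwise, replacing it would give a better or larger maximizer in the full game. By monotonicity, it lies between the solutions $\bm{y}^-(a,\eta)$ and $\bm{y}^+(a,\eta)$ for the intercepts $h_i(a)$ and $h_i(a)+\sum_{j\notin C}J_{ij}$. These bounds do not depend on treatments outside $C$, so they also hold for $\bm{Y}(a\ind,\eta)$. Proposition \ref{pmult}, applied to the game on $C$, gives
  \begin{equation*}
    \int_\R\sum_{i\in C}(y_i^+-y_i^-)\,d\eta\leq B_C\equiv\sum_{i\in C,\ j\notin C}\abs{J_{ij}}.
  \end{equation*}

  Let $\bar Y_C(a)$ be the mean of $Y_i(a\ind,\eta)$ over $C$. Define $\tilde W_C$ like $W_C$, but with $\bar Y_C$ replaced by $\bar Y_C(a)$ for the arm $a$ to which $C$ is assigned. Since $\sum_CB_C\leq2Jbn$,
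  \begin{equation}
    \E\Big[\sum_C\abs{W_C-\tilde W_C}\Big]\leq\frac2n\sum_CB_C\leq4Jb.\label{couple}
  \end{equation}
  Moreover, with $\tau_C=\bar Y_C(1)-\bar Y_C(0)$,
  \begin{equation}
    \tilde W_C=w_C\tau_C+x_C\nu_C,\qquad \nu_C=w_C\big(\bar Y_C(1)+\bar Y_C(0)-1\big).\label{ideal}
  \end{equation}
  Given $\eta$, the sum $\tilde\tau=\sum_C\tilde W_C$ has mean $\tau_G$ and variance $\sigma^2=\sum_C\nu_C^2\leq S$. Combining this with \eqref{couple} proves the claim.
\end{proof}

Let $e(U,U')$ denote the number of links between disjoint sets $U$ and $U'$.

\begin{lemma}\label{llower}
  Suppose that a partition $\C$ and a number $\gamma>0$ satisfy
  \begin{equation}
    J\,e(U,C\setminus U)\geq\frac{2\gamma}{n}\abs{U}\abs{C\setminus U}\quad\text{for all }U\subseteq C\in\C.\label{cohesive}
  \end{equation}
  Then $\mathcal{R}(\bm{A},J)\geq\frac1{48}\min\{\gamma S,\sqrt S\}$, where $S=S(\C)$.
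\end{lemma}

\begin{proof}
  Let $\kappa=\min\{1/4,\gamma\sqrt S/2\}$ and $r_C=\kappa w_C/\sqrt S$. Then $r_C\leq\gamma w_C/2$, $r_C\leq1/4$, and $\sum_Cr_C^2=\kappa^2$. Draw $v_C$ independently and uniformly from $[-1,2]$. For $\vartheta\in\{0,1\}$, consider the random game with $\lambda_i=1$, with $J_{ij}=JA_{ij}$ within clusters and zero between them, and with
  \begin{equation*}
    h_i(d_i)=-v_C+\vartheta r_Cd_i-\frac12\sum_jJ_{ij},\qquad i\in C.
  \end{equation*}
  By \eqref{cohesive}, Lemma \ref{lrigid} applies with $r=r_C$. So cluster $C$ adopts in unison if $v_C\leq\eta+\vartheta r_C\bar d_C$, where $\bar d_C$ is its treated share, and otherwise none of it adopts.

  Condition on $\eta\in[0,1]$, on $\bm{D}$, and on any randomization in the estimator. These are independent of the $v_C$. The data reduce to independent binary variables, one per cluster, with success probabilities $p+\vartheta r_C\bar D_C/3$, where $p=(1+\eta)/3\in[1/3,2/3]$. Call their joint law $P_\vartheta$ and the corresponding expectation $\E_\vartheta$. The Kullback--Leibler divergence of $P_1$ from $P_0$ is at most
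  \begin{equation*}
    \sum_C\frac{(r_C/3)^2}{p(1-p)}\leq\frac{\kappa^2}{2}.
  \end{equation*}
  By Pinsker's inequality, their total variation distance is at most $\kappa/2$.

  If $\vartheta=0$, then $\tau_G=0$. If $\vartheta=1$, then $\tau_G=\sum_Cw_C\ind\{\eta<v_C\leq\eta+r_C\}$, which has mean $\bar\tau=\sum_Cw_Cr_C/3=\kappa\sqrt S/3$. Let $\mu$ be the posterior mean of $\tau_G$ when $\vartheta=1$. Each binary variable takes each value with probability at least $1/4$, so $0\leq\mu\leq4\bar\tau$. For any estimator, Jensen's inequality and the triangle inequality give
  \begin{align*}
    \E_0[\abs{\check\tau}]+\E_1[\abs{\check\tau-\tau_G}]&\geq\E_0[\abs{\check\tau}]+\E_1[\abs{\check\tau-\mu}]\\
    &\geq\int\mu\,\min\{dP_0,dP_1\}\geq\bar\tau-4\bar\tau\cdot\frac\kappa2\geq\frac{\bar\tau}2.
  \end{align*}
  This holds for all values of the conditioning variables, whose law does not depend on $\vartheta$. The worst-case risk is at least the average over $\vartheta$ and the $v_C$, and so is at least $\bar\tau/4=\kappa\sqrt S/12$.
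\end{proof}

\begin{proof}[Proof of Theorem \ref{tglobal}(b)]
  The upper bound follows from part (a). For $\gamma>0$, let $\C_\gamma$ minimize $Jb+\gamma S$. Write $\Phi(\gamma)$ for the minimum and $S_\gamma=S(\C_\gamma)$. Splitting a cluster $C$ into $U$ and $C\setminus U$ changes the objective by
  \begin{equation*}
    \frac{J\,e(U,C\setminus U)}n-\frac{2\gamma\abs{U}\abs{C\setminus U}}{n^2},
  \end{equation*}
  which must be nonnegative. Hence $\C_\gamma$ satisfies \eqref{cohesive}. By Lemma \ref{llower}, $\mathcal{R}\geq\rho/48$, where
  \begin{equation*}
    \rho=\sup_{\gamma>0}\min\big\{\gamma S_\gamma,\sqrt{S_\gamma}\big\}\in(0,1].
  \end{equation*}

  It remains to compare $\rho$ with $\Psi$. Let $\gamma_k=2^k\rho$, and let $k^*$ be the first $k\geq0$ with $S_{\gamma_k}\leq\rho^2$. For $k<k^*$, the definition of $\rho$ forces $\gamma_kS_{\gamma_k}\leq\rho$. Together with $S_{\gamma_k}>\rho^2$, this gives $2^k<\rho^{-2}$. Thus $k^*\leq1+2\log_2(1/\rho)$.

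  The partition with one cluster shows that $\Phi(\gamma_0)\leq\rho$. Using $\C_{\gamma_k}$ as a candidate at $\gamma_{k+1}$ shows that
  \begin{equation*}
    \Phi(\gamma_{k+1})\leq\Phi(\gamma_k)+\gamma_kS_{\gamma_k}\leq\Phi(\gamma_k)+\rho\quad\text{for }k<k^*.
  \end{equation*}
  Therefore
  \begin{equation*}
    \Psi\leq\Phi(\gamma_{k^*})+\sqrt{S_{\gamma_{k^*}}}\leq(k^*+2)\rho\leq3\rho\log(e/\rho).
  \end{equation*}
  Since $\log(e/\rho)\leq2\rho^{-1/2}$, we get $\rho\geq\Psi^2/36$, and so $\log(e/\rho)\leq5\log(e/\Psi)$. Hence $\rho\geq\Psi/(15\log(e/\Psi))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tinference}]
  We use the notation of \eqref{couple} and \eqref{ideal}. Since $S\leq\max_Cw_C=o(\sqrt S)$, we have $S\to0$. By \eqref{couple}, $\hat\tau_G-\tilde\tau=o_p(\sqrt S)$, and so $\hat\tau_G-\tau_G=O_p(\sqrt S)$. Let $\tilde\sigma^2=\sum_C(\tilde W_C-w_C\tau_G)^2$. The triangle inequality for the Euclidean norm gives
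  \begin{equation*}
    \abs{\hat\sigma-\tilde\sigma}\leq\sum_C\abs{W_C-\tilde W_C}+\sqrt S\,\abs{\hat\tau_G-\tau_G}=o_p(\sqrt S).
  \end{equation*}
  By \eqref{ideal}, $\tilde\sigma^2\geq\sigma^2+2\sum_Cx_C\nu_Cw_C(\tau_C-\tau_G)$. Given $\eta$, the last term has mean zero and variance at most $16\sum_Cw_C^4=o(S^2)$. Thus $\hat\sigma\geq\sigma-o_p(\sqrt S)$.

  Outside an event of vanishing probability, noncoverage therefore implies
  \begin{equation*}
    \Big|\sum_Cx_C\nu_C\Big|>z\sigma+\frac{\epsilon\sqrt S}2.
  \end{equation*}
  Condition on $\eta$. If $\sigma^2\leq\alpha\epsilon^2S/4$, this event has probability at most $\alpha$ by Chebyshev's inequality. Otherwise, the Berry--Esseen theorem bounds its probability by $\alpha+O(\max_Cw_C/\sigma)=\alpha+o(1)$, uniformly in $\eta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pexamples}]
  (a) Let $m=\lceil n^{1/(q+2)}\rceil\leq L$, and partition the grid into boxes with side lengths between $m$ and $2m$. Then $b\leq q/m$ and $m^q/n\leq S\leq(2m)^q/n$, so Theorem \ref{tglobal}(a) gives the upper bound.

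  For the lower bound, join each ordered pair of units in a box $C$ by the path that adjusts the coordinates one at a time in a fixed order. A link in a direction with side length $L'$ lies on at most $L'\abs{C}/2\leq m\abs{C}$ of these paths. Every path from $U$ to $C\setminus U$ uses a link between them, so $e(U,C\setminus U)\geq\abs{U}\abs{C\setminus U}/(m\abs{C})$. Hence \eqref{cohesive} holds with $\gamma=Jn/(2m)^{q+1}$, and $\gamma S\geq J/(2^{q+1}m)$. Apply Lemma \ref{llower}.

  (b) From a planar network one can delete $O(n/\sqrt m)$ units so that all remaining components have at most $m$ units (Lipton and Tarjan, 1980). Treating the deleted units as singletons gives $b=O(m^{-1/2})$ and $S\leq m/n$. Take $m=\lceil\sqrt n\,\rceil$.

  (c) Let the expander be one cluster and all other units singletons. Then $S\geq a^2$, and \eqref{cohesive} holds with $\gamma=Jh_0/2$. Apply Lemma \ref{llower}.
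\end{proof}

\begin{proof}[Proof of Proposition \ref{pext}]
  (a) Let $m_i(\bm{h},\eta)$ be the mean of $Y_i$ under logit play. Since $J_{ij}\geq0$, the inequality of Fortuin et al.\ (1971) gives $\cov(Y_i,Y_j)\geq0$ under this law. Also $\partial m_i/\partial h_j=\cov(Y_i,Y_j)/\varsigma$, so $m_i$ is nondecreasing in $(\bm{h},\eta)$, and it increases from zero to one in $\eta$. The function $F=\varsigma\log\sum_{\bm{y}}e^{V/\varsigma}$ has derivative $\sum_i\lambda_im_i$ in $\eta$. The difference $F(\bm{h}',\eta)-F(\bm{h},\eta)$ tends to $0$ as $\eta\to-\infty$ and to $\sum_i(h_i'-h_i)$ as $\eta\to\infty$. So \eqref{mult} and \eqref{key} hold for $m_i$.

  Given the actions outside a cluster, play inside it is logit with the shifted intercepts in the proof of Theorem \ref{tglobal}(a). Hence the bounds $\bm{y}^\pm$ have analogs for $m_i$. The proofs of Theorems \ref{texposure}(a) and \ref{tglobal}(a) use no other properties, so they apply with $m_i$ in place of $Y_i$.

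  The remaining error is $n^{-1}\sum_i\omega_i(Y_i-m_i)$, where $\abs{\omega_i}\leq\bar\omega$, with $\bar\omega=1/\underline{\pi}$ in the first case and $\bar\omega=2$ in the second. Given $(\bm{D},\eta)$, it has mean zero and variance at most
  \begin{equation*}
    \frac{\bar\omega^2}{n^2}\sum_{i,j}\lambda_j\cov(Y_i,Y_j)=\frac{\bar\omega^2\varsigma}{n^2}\sum_i\frac{\partial m_i}{\partial\eta}.
  \end{equation*}
  This integrates over $\eta$ to $\bar\omega^2\varsigma/n$.

  (b) We adapt a standard convexity argument from the theory of spin glasses (see Panchenko, 2013). Fix $C$ and $a\in\{0,1\}$. Let $F(\eta)$ be the maximal potential of the game on $C$ alone with intercepts $h_i(a)$. It is convex, with slope increasing from $0$ to $\abs{C}$. Let $\bm{d}$ equal $a$ on $C$. The terms linking $C$ to the other units vary by at most $B_C$ with the actions in $C$. So the restriction of $\bm{Y}(\bm{d},\eta)$ to $C$ attains $F(\eta)$ to within $e_C=B_C+\epsilon\abs{C}$.

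  Let $N$ be its number of adopters. Using the same actions at $\eta\pm v$, for $v>0$, gives $F(\eta\pm v)\geq F(\eta)-e_C\pm vN$. Thus $N$ lies in an interval that depends only on $(a,\eta)$ and has length
  \begin{equation*}
    \frac{F(\eta+v)-2F(\eta)+F(\eta-v)}{v}+\frac{2e_C}{v}.
  \end{equation*}
  The first term is nonnegative and integrates over $\R$ to $v\abs{C}$. The same interval contains the number of adopters under $a\ind$. In place of \eqref{couple} we obtain
  \begin{equation*}
    \E\Big[\sum_C\abs{W_C-\tilde W_C}\Big]\leq2v+\frac{2(4Jb+2\epsilon)}{v}.
  \end{equation*}
  Minimize over $v$ and conclude using \eqref{ideal}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pnec}]
  Set $\lambda_i=1$. In each case we construct a game in which all units copy unit 1, whose intercept is either high or low.

  For (a), normalize $\eta=0$ and take $J_{ij}=JA_{ij}$. Apply Lemma \ref{lrigid} with $g_1=\pm J/n$ and all other $g_i=0$.

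  For (b), take $J_{ij}=2A_{ij}$, $h_i=-3/2$ for $i\neq1$, and $h_1\in\{-3/2,1/2\}$. For $\eta\in[0,1]$, the least equilibrium is $\bm{0}$ if $h_1$ is low and $\ind$ if it is high.

  For (c), use the same intercepts and a spanning tree rooted at unit 1. Set $J_{ij}=2$ if $j$ is the parent of $i$, and $J_{ij}=0$ otherwise.

  Now consider three games. In the first, $h_1$ is always low. In the second, it is always high. In the third, it is high exactly when $d_1=1$. Their global effects are $0$, $0$, and $1$. Under every assignment, the data from the third game coincide with the data from one of the other two. The three risks of any design and estimator therefore sum to at least one.
\end{proof}

%----------------------------------------------------------------------
\section*{References}
%----------------------------------------------------------------------
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

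Aizenman, M. and R. Peled (2019). A power-law upper bound on the correlations in the 2D random field Ising model. {\em Communications in Mathematical Physics} 372.

Aizenman, M. and J. Wehr (1990). Rounding effects of quenched randomness on first-order phase transitions. {\em Communications in Mathematical Physics} 130.

Aronow, P. and C. Samii (2017). Estimating average causal effects under general interference, with application to a social network experiment. {\em Annals of Applied Statistics} 11.

Bhattacharya, S. and S. Sen (2024). Causal effect estimation under network interference with mean-field methods. arXiv:2407.19613.

Blume, L. (1993). The statistical mechanics of strategic interaction. {\em Games and Economic Behavior} 5.

Bollob\'{a}s, B. (1988). The isoperimetric number of random regular graphs. {\em European Journal of Combinatorics} 9.

Charikar, M., V. Guruswami, and A. Wirth (2005). Clustering with qualitative information. {\em Journal of Computer and System Sciences} 71.

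Choi, D. (2017). Estimation of monotone treatment effects in network experiments. {\em Journal of the American Statistical Association} 112.

Crandall, M. and L. Tartar (1980). Some relations between nonexpansive and order preserving mappings. {\em Proceedings of the American Mathematical Society} 78.

Eckles, D., B. Karrer, and J. Ugander (2017). Design and analysis of experiments in networks: Reducing bias from interference. {\em Journal of Causal Inference} 5.

Efron, B. and C. Stein (1981). The jackknife estimate of variance. {\em Annals of Statistics} 9.

Faridani, S. and P. Niehaus (2022). Linear estimation of global average treatment effects. arXiv:2209.14181.

Fortuin, C., P. Kasteleyn, and J. Ginibre (1971). Correlation inequalities on some partially ordered sets. {\em Communications in Mathematical Physics} 22.

Frankel, D., S. Morris, and A. Pauzner (2003). Equilibrium selection in global games with strategic complementarities. {\em Journal of Economic Theory} 108.

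Gao, M. and P. Ding (2023). Causal inference in network experiments: Regression-based analysis and design-based properties. arXiv:2309.07476.

Kandiros, V., C. Harshaw, and F. S\"{a}vje (2026). A design-based minimax theory for network experiments. arXiv:2608.04909.

Leister, C. M., Y. Zenou, and J. Zhou (2022). Social connectedness and local contagion. {\em Review of Economic Studies} 89.

Leung, M. (2022a). Causal inference under approximate neighborhood interference. {\em Econometrica} 90.

Leung, M. (2022b). Rate-optimal cluster-randomized designs for spatial interference. {\em Annals of Statistics} 50.

Li, S. and S. Wager (2022). Random graph asymptotics for treatment effect estimation under network interference. {\em Annals of Statistics} 50.

Lipton, R. and R. Tarjan (1980). Applications of a planar separator theorem. {\em SIAM Journal on Computing} 9.

Monderer, D. and L. Shapley (1996). Potential games. {\em Games and Economic Behavior} 14.

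Panchenko, D. (2013). {\em The Sherrington--Kirkpatrick Model}. Springer.

Park, B. and S. Wager (2026). Treatment effect estimation under convergent network interference. arXiv:2603.25032.

S\"{a}vje, F. (2024). Causal inference with misspecified exposure mappings: Separating definitions and assumptions. {\em Biometrika} 111.

S\"{a}vje, F., P. Aronow, and M. Hudgens (2021). Average treatment effects in the presence of unknown interference. {\em Annals of Statistics} 49.

Tchetgen Tchetgen, E., I. Fulcher, and I. Shpitser (2021). Auto-g-computation of causal effects on a network. {\em Journal of the American Statistical Association} 116.

Topkis, D. (1978). Minimizing a submodular function on a lattice. {\em Operations Research} 26.

Traag, V., P. Van Dooren, and Y. Nesterov (2011). Narrow scope for resolution-limit-free community detection. {\em Physical Review E} 84.

Ugander, J., B. Karrer, L. Backstrom, and J. Kleinberg (2013). Graph cluster randomization: Network exposure to multiple universes. {\em Proceedings of KDD}.

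Viviano, D., L. Lei, G. Imbens, B. Karrer, O. Schrijvers, and L. Shi (2023). Causal clustering: Design of cluster experiments under network interference. arXiv:2310.14983.

\endgroup
\end{document}
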